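\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Garside shadows and biautomaticity]{A short proof that finite Garside shadows give biautomatic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Dos Santos proved that the voracious language of a finite Garside shadow in a Coxeter system $(W,S)$ is a biautomatic structure for $W$. We give a short proof of this theorem which uses only the exchange condition and the existence of joins in the weak order. It needs no walls, cone types or low elements, and no form of the Parallel Wall Theorem. The fellow traveller constants depend only on the maximal length of an element of the shadow.
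\end{abstract}

\maketitle

\section{Introduction}

A biautomatic structure on a group, in the sense of \cite{ECHLPT}, is a regular family of paths in the Cayley graph which change little when either endpoint is moved. Coxeter groups have been known to be automatic since the work of Davis and Shapiro \cite{DaSh} and of Brink and Howlett \cite{BH}, who supplied the Parallel Wall Theorem. Their biautomaticity was established by Osajda and Przytycki \cite{OP}, by means of the \emph{voracious language}. Kristof-Tessier and Przytycki \cite{KP} have since extended that approach to certain groups acting on CAT(0) cube complexes.

Hohlweg and Parkinson proposed a version of the voracious construction for any \emph{Garside shadow} $B$ in a Coxeter system $(W,S)$. The resulting language $\V_B$ is the one of \cite{OP} when $B$ is the set of low elements \cite[\S4]{DS}. Their question of whether it is biautomatic was answered by Dos Santos.

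\begin{thm}[{\cite[Thm 1.1]{DS}}] \label{main}
For every finite Garside shadow $B$ in a Coxeter system $(W,S)$, the pair $(S,\V_B)$ is a biautomatic structure for $W$.
\end{thm}

The proof in \cite{DS} draws on a substantial body of theory. For regularity, it uses the convexity and the gates of the cone type partition \cite{PaY,PrY}. For the fellow traveller property under left multiplication, it follows \cite{OP} in showing that a voracious path stays close to a wall. This step uses the theorem that the gates of the $m$-Shi partition form a Garside shadow \cite{DHFM,Dyer}, together with Fu's strengthening of the Parallel Wall Theorem \cite{Fu}.

Here we prove Theorem \ref{main} without any of these results. A voracious word is built by greedily removing \emph{blocks}, that is, reduced words for elements of $B^{-1}$, from the right. The greedy choice is optimal: $k$ greedy steps go at least as far as any $k$ blocks. By the exchange condition, a left multiplication that shortens an element deletes one letter from its voracious word. This damages at most one block, and the remaining letters of that block are themselves blocks. So the greedy procedure for the shorter element lags by a bounded number of steps, and the fellow traveller property follows.

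This use of the exchange condition (Proposition \ref{second}) is the new step. The other ingredients are known or are close to known statements, and we prove them all. Lemma \ref{local} comes from the work of Hohlweg, Nadeau and Williams \cite{HNW}. The optimality of the greedy choice is a familiar principle of Garside theory \cite[Ch.~III]{DDGKM}. The automaton is that of \cite{DS}, and the interleaving argument for right multiplication is that of \cite{OP}.

Finiteness of $B$ is a hypothesis of Theorem \ref{main}. To deduce that every Coxeter group is biautomatic, one also needs the existence of a finite Garside shadow. This was proved by Dyer and Hohlweg \cite{DH}, and it does depend on \cite{BH}.

\medskip

\noindent \textbf{Organization.} Section \ref{s:prelim} lists the facts about Coxeter groups that we use, and Section \ref{s:garside} contains the one lemma we need on Garside shadows. In Section \ref{s:biau} we define $\V_B$ and show that the greedy choice is optimal. Regularity is proved in Section \ref{s:reg} and the fellow traveller property in Section \ref{s:ftp}.

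\section{Preliminaries} \label{s:prelim}

\subsection{Coxeter groups and words}

Throughout, $(W,S)$ is a Coxeter system with $S$ finite, $\ell$ is its length function, and $d(g,h)=\ell(g^{-1}h)$. A word $v\in S^*$ represents an element $\overline v\in W$, and it is \emph{reduced} if it has $\ell(\overline v)$ letters. For $i\geq 0$, the word $v(i)$ consists of the first $i$ letters of $v$, or of all of them if there are fewer than $i$. A product $ux$ of elements of $W$ is \emph{reduced} if $\ell(ux)=\ell(u)+\ell(x)$, and then $x$ is a \emph{suffix} of $ux$.

Recall that $\ell(sg)=\ell(g)\pm1$ and $\ell(gs)=\ell(g)\pm1$ for $g\in W$ and $s\in S$. The \emph{exchange condition} \cite[Thm 1.5.1]{BB} states that if $v$ is a reduced word for $g$ and $\ell(sg)<\ell(g)$, then deleting a suitable letter of $v$ gives a reduced word for $sg$.

\subsection{The right weak order}

We write $h\preceq g$ if $\ell(h)+d(h,g)=\ell(g)$, that is, if $h$ lies on a geodesic from $\id$ to $g$ in the Cayley graph. Thus $ux$ is reduced exactly when $u\preceq ux$. Concatenating, translating and reversing geodesics gives the following rules.
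\begin{enumerate}
\item[(W1)] If $ux$ is reduced, then $y\preceq x$ is equivalent to $u\preceq uy\preceq ux$.
\item[(W2)] If $y\preceq z\preceq g^{-1}$, then $gz\preceq gy\preceq g$.
\end{enumerate}
Every subset of $W$ that has an upper bound for $\preceq$ has a least one, its \emph{join} \cite[Thm 3.2.1]{BB}.

\section{Garside shadows} \label{s:garside}

\begin{defin}[\cite{DH,HNW}]
A set $B$ with $S\subseteq B\subseteq W$ is a \emph{Garside shadow} if it contains all suffixes of its elements and the joins of all its bounded subsets. The \emph{$B$-projection} $\pi(x)$ of $x\in W$ is the join of $\{b\in B: b\preceq x\}$.
\end{defin}

Thus $\id\in B$, and $\pi(x)$ is the largest element of $B$ below $x$. From now on we fix a finite Garside shadow $B$ and set
\[
M=\max\{\ell(b):b\in B\}.
\]
The following lemma is essentially contained in \cite[\S2]{HNW}.

\begin{lemma} \label{local}
Let $u,x\in W$. If one of the products $ux$ and $u\pi(x)$ is reduced, then so is the other, and
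\[
\pi(ux)\preceq u\pi(x)\preceq ux.
\]
In particular, in this case $\pi(ux)=\pi(u\pi(x))$.
\end{lemma}

\begin{proof}
If $ux$ is reduced, then $u\preceq u\pi(x)\preceq ux$ by (W1). So it suffices to assume that $u\pi(x)$ is reduced, and to show that $ux$ is reduced and $\pi(ux)\preceq u\pi(x)$. We use induction on $\ell(u)$, the case $u=\id$ being trivial.

Write $u=st$ with $s\in S$ and $\ell(t)=\ell(u)-1$. Then $t\pi(x)$ is reduced and $s\not\preceq t\pi(x)$. By induction, $tx$ is reduced and $\pi(tx)\preceq t\pi(x)$. Hence $s\not\preceq\pi(tx)$, and since $s\in B$ this gives $s\not\preceq tx$. Therefore $ux$ is reduced and $s\preceq ux$.

Using $s\in B$ again, we get $s\preceq\pi(ux)\preceq ux$. Write $\pi(ux)=sb$. Then $b\preceq tx$ by (W1), and $b\in B$ because it is a suffix of $\pi(ux)$. Thus $b\preceq\pi(tx)\preceq t\pi(x)$, and (W1) gives $\pi(ux)=sb\preceq u\pi(x)$.
\end{proof}

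\section{Biautomatic structures} \label{s:biau}

\subsection{Biautomaticity}

We use the same definition as \cite{OP,DS}.

\begin{defin} \label{biau}
Let $\LL\subseteq S^*$ be a regular language in which every element of $W$ is represented. The pair $(S,\LL)$ is a \emph{biautomatic structure} if there are constants $C,C'$ such that for all $v,v'\in\LL$, $s\in S$ and $i\geq 1$:
\begin{enumerate}
\item if $\overline{v'}=\overline v s$, then $d(\overline{v(i)},\overline{v'(i)})\leq C$;
\item if $\overline{v'}=s\overline v$, then $d(s\overline{v(i)},\overline{v'(i)})\leq C'$.
\end{enumerate}
These two conditions are the \emph{first} and \emph{second fellow traveller properties}.
\end{defin}

This agrees with the original definition of \cite{ECHLPT} when each element has finitely many representatives in $\LL$ \cite[Thm 6]{Am}, as will be the case here.

\subsection{The voracious projection and voracious language}

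\begin{defin}[{\cite[\S4]{DS}}] \label{vor}
The \emph{voracious projection} of $g\in W$ is $\nu(g)=g\pi(g^{-1})$. Let $\LL_\id$ consist of the empty word. For $g\neq\id$, let $\LL_g$ be the set of words $uw$, where $u\in\LL_{\nu(g)}$ and $w$ is a reduced word for $\nu(g)^{-1}g=\pi(g^{-1})^{-1}$. The \emph{voracious language} is $\V_B=\bigcup_{g\in W}\LL_g$.
\end{defin}

We have $\nu(g)\preceq g$ by (W2), and $\nu(g)\neq g$ for $g\neq\id$ because $S\subseteq B$. So the recursion terminates, and $\LL_g$ is a nonempty finite set of reduced words for $g$. The recursive description of $\LL_g$ is also valid for $g=\id$. Note that
\begin{equation} \label{step}
d(\nu(g),g)\leq M \quad\text{for all } g\in W.
\end{equation}

Call a reduced word $w$ a \emph{block} if $\overline w^{\,-1}\in B$. Blocks have at most $M$ letters. The empty word is a block, and so is every single letter. For each $k\geq0$, unwinding the recursion $k$ times writes any $v\in\LL_g$ as
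\begin{equation} \label{split}
v=u\,w_k\cdots w_1, \quad\text{where } \overline u=\nu^k(g) \text{ and } w_1,\ldots,w_k \text{ are blocks.}
\end{equation}

The next lemma says that no other choice of $k$ blocks goes further. Part (1) extends \cite[Lem 5.1]{OP} and \cite[Lem 4.4]{DS}, where it is assumed that $\nu(g)\preceq h$.

\begin{lemma} \label{greedy}
Let $g,h\in W$.
\begin{enumerate}
\item If $h\preceq g$, then $\nu(h)\preceq\nu(g)$.
\item If $u\,w_k\cdots w_1$ is a reduced word for $g$ and $w_1,\ldots,w_k$ are blocks, then $\nu^k(g)\preceq\overline u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lemma \ref{local}, applied to the reduced product $g^{-1}=(g^{-1}h)h^{-1}$, gives $\pi(g^{-1})\preceq g^{-1}h\,\pi(h^{-1})\preceq g^{-1}$. Now apply (W2).

(2) The case $k=0$ is trivial. If $k=1$, then $b=\overline{w_1}^{\,-1}$ lies in $B$ and $b\preceq g^{-1}$. So $b\preceq\pi(g^{-1})\preceq g^{-1}$, and $\nu(g)\preceq gb=\overline u$ by (W2). If $k>1$, then $\nu^{k-1}(g)\preceq\overline{uw_k}$ by induction. Part (1) and the case $k=1$ then give $\nu^k(g)\preceq\nu(\overline{uw_k})\preceq\overline u$.
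\end{proof}

\section{Regularity} \label{s:reg}

A \emph{finite state automaton} is a finite directed graph with a start vertex, a set of accept vertices, and a finite set of words labelling each edge. It accepts the words obtained by concatenating one label from each edge of a directed path that runs from the start vertex to an accept vertex. A language is \emph{regular} if it is the set of words accepted by such an automaton.

Following \cite[\S5]{DS}, let $\A_B$ be the automaton with vertex set $B$ and start vertex $\id$, in which all vertices accept. It has an edge from $b$ to $c$ whenever $\pi(cb)=c$, labelled by the reduced words for $c^{-1}$.

\begin{prop} \label{regular}
The automaton $\A_B$ accepts exactly the words of $\V_B$. Hence $\V_B$ is regular.
\end{prop}

\begin{proof}
For $c\in B$ and $x\in W$ we have
\begin{equation} \label{equiv}
\pi(cx)=c \iff \pi(c\pi(x))=c.
\end{equation}
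Indeed, either equality forces one of the products $cx$ and $c\pi(x)$ to be reduced, and then $\pi(cx)=\pi(c\pi(x))$ by Lemma \ref{local}.

Let $c_1,\ldots,c_n\in B$ and $c_0=\id$, and put $g_i=c_1^{-1}\cdots c_i^{-1}$. The equality $\nu(g_i)=g_{i-1}$ means that $\pi(c_i\cdots c_1)=c_i$. So, by Definition \ref{vor}, the words of $\V_B$ are the concatenations of reduced words for $c_1^{-1},\ldots,c_n^{-1}$, taken over all sequences with
\[
\pi(c_i\cdots c_1)=c_i \quad\text{for } 1\leq i\leq n.
\]
By induction on $n$ and \eqref{equiv} with $x=c_{n-1}\cdots c_1$, these conditions are equivalent to $\pi(c_ic_{i-1})=c_i$ for $1\leq i\leq n$. The latter say that $c_0,\ldots,c_n$ is a directed path in $\A_B$.
\end{proof}

\section{Fellow traveller property} \label{s:ftp}

A standard argument about geodesics reduces both fellow traveller properties to a comparison of the iterates of $\nu$.

\begin{lemma} \label{sync}
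Let $a\in S\cup\{\id\}$, $v\in\LL_g$ and $v'\in\LL_{g'}$. If $d(a\nu^k(g),\nu^k(g'))\leq D$ for all $k\geq0$, then $d(a\overline{v(i)},\overline{v'(i)})\leq 2(D+M)+1$ for all $i\geq1$.
\end{lemma}

\begin{proof}
If $i$ exceeds both $\ell(g)$ and $\ell(g')$, take $k=0$. Otherwise we may assume $i\leq\ell(g)$, since $a^2=\id$ makes the statement symmetric in $v$ and $v'$. Then $h=\overline{v(i)}$ has length $i$, and by \eqref{step} and \eqref{split} it is within distance $M$ of some $\nu^k(g)$. So $ah$ is within distance $D+M$ of $\nu^k(g')=\overline{v'(j)}$, where $j=\ell(\nu^k(g'))$. Comparing lengths gives $|i-j|\leq D+M+1$. Hence
\[
d(ah,\overline{v'(i)})\leq d(ah,\overline{v'(j)})+|i-j|\leq 2(D+M)+1. \qedhere
\]
\end{proof}

For right multiplication we use the interleaving argument of \cite[Cor 5.2]{OP}. Passing through Lemma \ref{sync} gives a larger constant than the value $2M$ of \cite{DS}, but lets us treat both sides in the same way.

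\begin{prop} \label{first}
The language $\V_B$ has the first fellow traveller property, with $C=4M+1$.
\end{prop}

\begin{proof}
Let $g'=gs$ with $s\in S$. By symmetry we may assume $\ell(g')>\ell(g)$. Since $s$ is a block, Lemma \ref{greedy}(2) gives $\nu(g')\preceq g\preceq g'$. By Lemma \ref{greedy}(1),
\[
\nu^{k+1}(g')\preceq\nu^k(g)\preceq\nu^k(g') \quad\text{for all } k\geq0.
\]
So $d(\nu^k(g),\nu^k(g'))\leq M$ by \eqref{step}, and Lemma \ref{sync} applies with $a=\id$ and $D=M$.
\end{proof}

\begin{prop} \label{second}
The language $\V_B$ has the second fellow traveller property, with $C'=2M^2+2M+3$.
\end{prop}

\begin{proof}
Let $g'=sg$ with $s\in S$. By symmetry we may assume $\ell(g')>\ell(g)$. Fix $k\geq0$, and put $p=\nu^k(g)$ and $p'=\nu^k(g')$. By Lemma \ref{sync}, it suffices to show that $d(sp,p')\leq M^2+1$. Take $v\in\LL_g$ and $v'\in\LL_{g'}$, and split them as in \eqref{split}:
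\[
v=u\,w_k\cdots w_1,\qquad v'=u'\,w'_k\cdots w'_1,\qquad \overline u=p,\quad \overline{u'}=p'.
\]

The word $(su)\,w_k\cdots w_1$ is a reduced word for $g'$. So $p'\preceq sp$ by Lemma \ref{greedy}(2), and hence
\begin{equation} \label{dist}
d(sp,p')=\ell(p)+1-\ell(p').
\end{equation}

By the exchange condition, deleting one letter of $v'$ gives a reduced word for $g$. If the deleted letter lies in a block $w'_j$, regard each of the remaining letters of $w'_j$ as a block of its own. There are fewer than $M$ of them. So, wherever the deleted letter lies, we obtain a reduced word for $g$ that consists of a word with at most $\ell(p')$ letters followed by at most $k+M$ blocks. Adding empty blocks, we may assume that there are exactly $k+M$. Lemma \ref{greedy}(2) now gives $\ell(\nu^{k+M}(g))\leq\ell(p')$. Since $\nu^{k+M}(g)=\nu^M(p)$, applying \eqref{step} $M$ times yields
\[
\ell(p)\leq\ell(\nu^{k+M}(g))+M^2\leq\ell(p')+M^2.
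\]
Together with \eqref{dist}, this gives $d(sp,p')\leq M^2+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every $g\in W$ is represented in $\V_B$, since $\LL_g$ is nonempty. The remaining requirements of Definition \ref{biau} are Propositions \ref{regular}, \ref{first} and \ref{second}.
\end{proof}

\end{document}
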